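\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{rem}{Remark}[section]
\newcommand{\OO}{\mathbb O}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\rd}[1]{\overleftarrow{\partial_{#1}}}
\numberwithin{equation}{section}

\begin{document}

\title[Hartogs--Bochner extension with singularities]{Hartogs--Bochner extension with boundary singularities and Poincar\'e's problem for pluriharmonic functions of several octonionic variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the Hartogs--Bochner theorem for octonionic pluriharmonic functions of any number $n\ge2$ of variables. The boundary need not be smooth, and the data may have arbitrary singularities on a compact set $K$ of finite $(8n-9)$-dimensional Hausdorff measure. The extension exists outside the hull obtained by filling the holes that $K$ cuts out of octonionic hyperplanes. On strictly convex domains this hull is exactly the obstruction. In particular, sets of measure zero are removable and the exponent $8n-9$ is sharp. We also characterize boundary values on every smooth bounded domain with connected exterior, without prescribing the normal derivative. On real analytic boundaries the condition is an explicit system of third order, whereas on general smooth boundaries no local condition suffices.
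\end{abstract}
\maketitle

\section{Introduction}
Function theory in several octonionic variables has developed in two directions. One concerns the octonionic Dirac operator, for which Wang and Ren \cite{WR} proved a Hartogs theorem. The other starts from the octonionic Hessian of Alesker \cite{Al}. It includes the $\partial\bar\partial$-lemma and the Calabi--Yau theorem of Alesker--Gordon \cite{AG}, the pluripotential theory of Wang \cite{W26}, and the work of Ma--Wu--Zhu \cite{MWZ} on the Dirichlet problem. Recently Shi and Wang \cite{SW} placed the Hessian on $\OO^2$ at the head of an elliptic complex. They deduced that smooth Cauchy data, which satisfy the tangential equations on the whole boundary of a smooth bounded domain with connected exterior, extend pluriharmonically \cite[Theorem 1.3]{SW}. Quaternionic versions are due to Maggesi--Pertici--Tomassini \cite{MPT} and Wang \cite{W23}, and the general theory of boundary complexes behind these results is found in Andreotti--Nacinovich \cite{AN}.

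Let $n\geq2$, and write $\mathbf x=(x_1,\dots,x_n)\in\OO^n$ with $x_j=\sum_{a=0}^7x_j^ae_a$. As in \cite{SW}, put
\[
\partial_{\bar j}F=\sum_ae_a\frac{\partial F}{\partial x_j^a},\qquad
F\rd{\bar j}=\sum_a\frac{\partial F}{\partial x_j^a}e_a,
\]
and define $\partial_j$, $\rd j$ with $\bar e_a$ in place of $e_a$. The \emph{octonionic Hessian} of a real function is $\D_0f=(\partial_{\bar i}\partial_jf)$. It takes values in the space $\mathcal H_n(\OO)$ of Hermitian matrices, and its diagonal entries are the Laplacians $\Delta_jf$ in the variables $x_j$. We call $f$ \emph{octonionic pluriharmonic} (OPH) if $\D_0f=0$. Such functions are harmonic.

The symbol of $\D_0$ is $\xi\xi^*=(\xi_i\bar\xi_j)$. An \emph{octonionic hyperplane} is a real affine subspace $\ell\subset\OO^n$ of codimension $8$ such that $\xi\xi^*$ is the same matrix for all unit normals $\xi$ of $\ell$. For $n=2$ these are the affine octonionic lines (cf.\ \cite[\S3]{AG}). For a compact set $K$ define
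\[
\widehat K:=K\cup\bigcup_\ell\,(\text{bounded components of }\ell\setminus K),
\]
where $\ell$ runs over the octonionic hyperplanes. Let $\Lambda^s$ denote Hausdorff outer measure. If $\Lambda^{8n-9}(K)<\infty$, then $\widehat K$ is compact, and away from $K$ it is a locally finite union of pieces of hyperplanes (Lemma \ref{hull}). Our main result is the following.

\begin{thm}\label{HB}
Let $\Omega\subset\OO^n$, $n\ge2$, be a bounded open set which is the interior of $\overline\Omega$, with $\OO^n\setminus\overline\Omega$ connected. Let $K\subset\partial\Omega$ be compact with $\Lambda^{8n-9}(K)<\infty$. Suppose that $f$ is a real $C^3$ function near $\partial\Omega\setminus K$ and that $\D_0f=0$ at the points of $\partial\Omega\setminus K$.

Then there is a unique OPH function $F$ on $\Omega\setminus\widehat K$ such that the derivatives of order $\le2$ of $F-f$ tend to zero at every point of $\partial\Omega\setminus\widehat K$. If $\partial\Omega$ and $f$ are smooth near such a point, then $F$ is smooth up to the boundary there.
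\end{thm}

No growth condition is imposed near $K$. On a smooth boundary, the tangentially OPH pairs of \cite{SW} are exactly the Cauchy data of smooth functions $f$ as above (Proposition \ref{tang}). So the theorem of Shi--Wang is the case where $n=2$, $K=\emptyset$, and $\partial\Omega$ and $f$ are smooth. The hull cannot be made smaller.

\begin{cor}\label{sharp}
Let $\Omega$ and $K$ be as in Theorem \ref{HB}.

{\rm(1)} If $K$ disconnects no octonionic hyperplane, in particular if $\Lambda^{8n-9}(K)=0$, then $F$ is OPH on all of $\Omega$.

{\rm(2)} If $\Omega$ is strictly convex, there is an $f$ whose extension tends to $+\infty$ at every point of $\widehat K\cap\Omega$. Hence all data extend to $\Omega$ if and only if there is no octonionic hyperplane $\ell$ meeting $\Omega$ with $\ell\cap\partial\Omega\subset K$.
\end{cor}

For CR functions in $\CC^n$, the removability of sets of zero $(2n-3)$-measure comes from the work of Lupacciolu, Stout and Chirka; see \cite{CS,MP}. Theorem \ref{HB} also covers the critical case of finite measure, with no rectifiability assumption. We deduce it, by Ehrenpreis' method, from a theorem on the non-homogeneous equation. For $G$ with values in $\mathcal H_n(\OO)$ put
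\begin{equation}\label{D1}
(\D_1G)_{ijk}:=G_{ij}\rd{\bar k}+G_{ik}\rd{\bar j}-2\partial_{\bar i}\,{\rm Re}\,G_{jk},\qquad 1\le i,j,k\le n.
\end{equation}
This is the polarization of the compatibility operator of Alesker--Gordon \cite{AG}.

\begin{thm}\label{solve}
Let $K\subset\OO^n$ be compact with $\Lambda^{8n-9}(K)<\infty$. Let $G$ be an $\mathcal H_n(\OO)$-valued distribution on $\OO^n\setminus K$ with bounded support and $\D_1G=0$. Then there is a unique distribution $F$ on $\OO^n\setminus\widehat K$ with bounded support and $\D_0F=G$.
\end{thm}

To prove it, we solve the equation over each component of the complement of a projection of $K$ and compare adjacent components. This scheme is familiar from the work of Wermer and Harvey--Lawson \cite{HL} on boundaries of complex varieties. The new ingredient is a rigidity property of OPH functions: each jump is a finite sum of globally defined functions, each singular along a single octonionic hyperplane.

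Poincar\'e's problem asks for conditions on the boundary value alone, while \cite{SW} and Theorem \ref{HB} also prescribe the normal derivative. In $\CC^n$ this derivative can be eliminated where the Levi form does not vanish, as in Bedford \cite{Be} and Bedford--Federbush \cite{BF}. We eliminate it on $\OO^n$ without such a hypothesis.

Let $M=\partial\Omega$ be smooth, with outer unit normal $\nu$. Extend the shape operator $S=d\nu$ and the Riemannian Hessian $\nabla^2_Mu$ by zero on $\nu$. Hermitian matrices act on $\OO^n=\RR^{8n}$, and $\Tr$ denotes the trace of a real operator. Fix an orthonormal basis $\{E_k\}$ of $\mathcal H_n(\OO)$ and put
\begin{equation}\label{defs}
\begin{aligned}
A_k&=E_k-\langle E_k\nu,\nu\rangle I,& X_k&=A_k\nu,\qquad \Pi=I-\nu\nu^*,\\
h&=\Tr(\Pi S),& \Delta_bu&=\Tr(\Pi\nabla_M^2u),\\
\alpha_k&=\tfrac12\Tr(A_kS),&\beta_k(u)&=(SX_k)u-\tfrac12\Tr(A_k\nabla_M^2u).
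\end{aligned}
\end{equation}
The vector fields $X_k$ are tangent to $M$. A \emph{horizontal path} $\gamma$ is a finite chain of integral curves of specified fields $X_k$, each run forwards or backwards. Solving the linear ordinary differential equation
\begin{equation}\label{ode}
X_kv+\alpha_kv=\beta_k(u)
\end{equation}
along the successive pieces defines a map $\tau^u_\gamma:\RR\to\RR$ from initial to final values. We say that $M$ is of \emph{finite type} if the functions $X_{k_1}\cdots X_{k_s}h$, $s\ge0$, have no common zero. An \emph{OPH trace} is the restriction to $M$ of a function continuous on $\overline\Omega$ and OPH in $\Omega$.

\begin{thm}\label{poin}
Let $\Omega\subset\OO^n$, $n\ge2$, be a smooth bounded domain with connected exterior, and let $u\in C^\infty(M,\RR)$. Put $v=-\Delta_bu/h$ where $h\ne0$.

{\rm(1)} $u$ is an OPH trace if and only if $\tau_\gamma^u(v(p))=v(q)$ for every horizontal path $\gamma$ from $p$ to $q$ with $h(p)h(q)\neq0$.

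{\rm(2)} If $M$ is of finite type, then $u$ is an OPH trace if and only if
\begin{equation}\label{third}
h\,X_k\Delta_bu+(\alpha_kh-X_kh)\,\Delta_bu+h^2\beta_k(u)=0\quad\text{for all }k.
\end{equation}
Every real analytic $M$ is of finite type.

{\rm(3)} For some $\Omega$ diffeomorphic to a ball, there is a function $u$ which is the restriction of an entire OPH function near each point of $M$, but is not an OPH trace.
\end{thm}

Section 2 collects preliminaries. Section 3 treats the operator $\D_1$ and the propagation of solutions, and Section 4 proves the rigidity property. The boundary operator is computed in Section 5. The theorems are proved in Section 6.

\section{Preliminaries}
Throughout, $m=8n-8$. We write $\mathbf x=(x,y)$ with $x=x_1\in\OO$ and $y=(x_2,\dots,x_n)\in\RR^m$. We put $\pi(x,y)=y$ and $K_y=\{x:(x,y)\in K\}$. A subset of $\RR^m$ is called \emph{negligible} if its $\Lambda^{m-1}$-measure is zero.

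\subsection{Octonions and octonionic hyperplanes}
The product, the conjugation and the form $\langle a,b\rangle={\rm Re}(a\bar b)$ are extended complex linearly to $\OO_\CC=\OO\otimes\CC$. The imaginary unit of $\CC$ is $\mathbf i$, the real part of a complex number is $\Re$, and $|\cdot|$ is the Hermitian norm. We use the standard identities \cite[Chapter 1]{SV}
\begin{equation}\label{oct}
\begin{gathered}
\langle ab,c\rangle=\langle b,\bar ac\rangle=\langle a,c\bar b\rangle,\qquad
\langle ab,cb\rangle=\langle a,c\rangle\langle b,b\rangle,\\
(a\bar b)b=\bar b(ba)=\langle b,b\rangle a .
\end{gathered}
\end{equation}
Give $\mathcal H_n(\OO)$ the inner product $\sum\langle A_{ij},B_{ij}\rangle$. The action $(A\xi)_i=\sum_jA_{ij}\xi_j$ is symmetric, and by \eqref{oct}
\begin{equation}\label{pair}
\langle A\xi,\xi\rangle=\langle A,\xi\xi^*\rangle,\qquad \Tr(A\nabla^2f)=\langle A,\D_0f\rangle .
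\end{equation}

\begin{lem}\label{hyp}
Let $\ell$ be an octonionic hyperplane. Then $\dist(\cdot,\ell)^{-6}$ is OPH off $\ell$. Either $\ell$ is a graph over $y\in\RR^m$, or $\pi(\ell)$ has codimension $8$. Any other octonionic hyperplane misses $\ell$ or meets it in codimension $16$.
\end{lem}
\begin{proof}
On the normal space $V$ we have $\xi\xi^*=|\xi|^2A$ with $A$ fixed. Hence $\D_0g=(\Delta g)A$ if $g$ is constant in the directions of $\ell$, which gives the first claim. Since $|\xi_j|^2=A_{jj}|\xi|^2$, the map $\xi\mapsto\xi_j$ is zero or bijective on $V$. For $j=1$ this gives the second claim. If $A_{jj}\ne0$, then $\xi_i=A_{jj}^{-1}A_{ij}\xi_j$ on $V$. So $V$ is determined by $A$, and thus by any one of its nonzero vectors. This gives the third claim.
\end{proof}

\begin{lem}\label{hull}
Let $K$ be compact with $\Lambda^{m-1}(K)<\infty$, and let $\epsilon>0$. For only finitely many $\ell$ does a bounded component of $\ell\setminus K$ contain a point at distance $\ge\epsilon$ from $K$. Consequently $\widehat K$ is compact and $\Lambda^{8n-1}(\widehat K)=0$.
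\end{lem}
\begin{proof}
Every ray in $\ell$ from such a point meets $K$. Radial projection is therefore a $1$-Lipschitz map of $K\cap\ell$ onto an $(m-1)$-sphere of radius $\epsilon$, and $\Lambda^{m-1}(K\cap\ell)\ge c\,\epsilon^{m-1}$. By Lemma \ref{hyp}, the sets $K\cap\ell$ overlap only in $\Lambda^{m-1}$-null sets. This proves the finiteness. The rest follows, since $\widehat K$ lies in the convex hull of $K$.
\end{proof}

\subsection{Plurisubharmonic functions and Hausdorff measure}
We use the following classical facts. Pluripolar always means locally pluripolar.

\smallskip\noindent{\bf Theorem A} (\cite[Chapters 3, 4]{Ho}, \cite{BT}). {\it Let $u_k$ be plurisubharmonic and locally uniformly bounded above on a connected complex manifold. Either $u_k\to-\infty$ locally uniformly, or a subsequence converges in $L^1_{\rm loc}$. The upper regularization $u=(\limsup u_k)^*$ is plurisubharmonic or $\equiv-\infty$. It equals $\limsup u_k$ off a pluripolar set, and it is the $L^1_{\rm loc}$ limit when that limit exists. If $u\le g$ with $g$ continuous and $\epsilon>0$, then $u_k\le g+\epsilon$ on any given compact set for large $k$.}

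\smallskip\noindent{\bf Theorem B} (\cite{Ho}, \cite[\S5.4]{Ra}). {\it A pluripolar set in $\CC^d$ is $\Lambda^{2d-1}$-null and meets $\RR^d$ in a Lebesgue null set. A plurisubharmonic function which is $\le C$ almost everywhere on a closed segment is $\le C$ on the whole segment.}

\smallskip\noindent{\bf Theorem C} (cf.\ \cite[2.10.25]{Fe}). {\it If $\Lambda^s(K)<\infty$ and $P$ is a linear map, then $K\cap P^{-1}(z)$ is finite for $\Lambda^s$-almost every $z$. A closed $\Lambda^{d-1}$-null set disconnects no domain in $\RR^d$.}

\subsection{Harmonic functions vanishing at infinity}
Let $\Gamma={\rm const}\cdot|x|^{-6}$ be the fundamental solution of $\Delta$ on $\OO$. The null cone $N=\{\zeta\in\OO_\CC\setminus0:\langle\zeta,\zeta\rangle=0\}$ is a connected complex manifold. A function $\phi$ which is harmonic near infinity in $\OO$ and tends to zero there has an expansion
\begin{equation}\label{multi}
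\phi=\sum_{k\geq0}p_k(-\partial)\Gamma=\sum_{k\ge0}2^{k-1}(k+2)!\,\frac{p_k(x)}{|x|^{2k}}\,\Gamma(x),
\end{equation}
where $p_k$ is a harmonic homogeneous polynomial of degree $k$. Let $\chi$ be a cutoff supported where $\phi$ is harmonic and equal to $1$ near infinity. By Green's formula,
\[
\phi^\sharp(\zeta):=\int e^{\langle\zeta,x\rangle}\Delta(\chi\phi)\,dx=\sum_kp_k(\zeta),\qquad\zeta\in N .
\]
The transform of $\phi(\cdot+c)$ is $e^{-\langle\zeta,c\rangle}\phi^\sharp$. If $\phi$ is harmonic on $\OO\setminus\{c\}$, we may take $\chi=1$ outside a small ball about $c$. Thus for every $\epsilon>0$
\begin{equation}\label{point}
|\phi^\sharp(\zeta)|\le C_\epsilon\, e^{\Re\langle\zeta,c\rangle+\epsilon|\zeta|}.
\end{equation}

\begin{lem}\label{PW}
A harmonic polynomial is determined by its values on $N$. If $|\sum p_k(\zeta)|\le Ce^{r|\zeta|}$ on $N$, then \eqref{multi} converges for $|x|>2r$, with bounds depending only on $C$ and $r$. Complex coefficients are allowed.
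\end{lem}
\begin{proof}
The harmonic homogeneous polynomials of degree $k$ form an irreducible $SO(8)$-module of dimension $d_k=O(k^6)$. The group is transitive on $S^7$ and on $N_1=N\cap\{|\zeta|=1\}$. On both spaces, with invariant probability measures, $\sup|p|\le\sqrt{d_k}\|p\|_2$. The two $L^2$ norms are proportional by Schur's lemma. For $\zeta\in N_1$, the polynomial $\langle\zeta,\cdot\rangle^k$ has supremum at most $1$ on $S^7$ and equal to $1$ on $N_1$. Hence $\sup_{S^7}|p|\le d_k\sup_{N_1}|p|$ for all $p$. Finally, Cauchy's inequality gives $\sup_{N_1}|p_k|\le C(er/k)^k$.
\end{proof}

\section{The compatibility operator and its ellipticity}
\subsection{Ellipticity}
\begin{prop}\label{ell}
We have $\D_1\D_0=0$. For real $\xi\ne0$, the kernel of the symbol of $\D_1$ is $\RR\,\xi\xi^*$.
\end{prop}
\begin{proof}
Polarizing \eqref{oct} gives $(\xi_i\bar\xi_j)\xi_k+(\xi_i\bar\xi_k)\xi_j=2\langle\xi_j,\xi_k\rangle\xi_i$, which is the first claim. Let $G$ be in the kernel and, say, $\xi_1\ne0$. Subtracting a multiple of $\xi\xi^*$, we may assume $G_{11}=0$. The component $(i,1,1)$ gives $G_{i1}\xi_1=0$, so $G_{i1}=0$. The component $(i,j,1)$ then gives $G_{ij}\xi_1=0$, so $G=0$.
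\end{proof}

\begin{cor}\label{normal}
If $\D_1G=0$, then near each point there is a distribution $w$ such that $G-\D_0w$ is real analytic and has zero $(1,1)$ entry. For every local solution of $\D_0F=G$, the difference $F-w$ is real analytic, and is harmonic in $x$.
\end{cor}
\begin{proof}
Solve $\Delta w_0=\sum G_{jj}$ locally. Then $T=G-\D_0w_0$ is trace free and $\D_1T=0$. On trace free matrices the symbol of $\D_1$ is injective, so $T$ is real analytic. Add to $w_0$ an analytic solution of $\Delta_1w_1=T_{11}$, given by the Cauchy--Kovalevskaya theorem. The last claim holds because $\Delta(F-w)$ is analytic and $\Delta_1(F-w)=0$.
\end{proof}

\begin{prop}\label{newton}
Let $\omega\subset\RR^m$ be open. Let $G$ be a distribution on $\OO\times\omega$, supported in $|x|\le R$, with $\D_1G=0$. Then the convolution $F^0=\Gamma*_xG_{11}$ solves $\D_0F^0=G$, and $F^0(x,y)\to0$ as $x\to\infty$.
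\end{prop}
\begin{proof}
First let $G$ be smooth. Then $T=G-\D_0F^0$ satisfies $\D_1T=0$ and $T_{11}=0$, and tends to zero as $x\to\infty$. The component $(i,1,1)$ gives $T_{i1}\rd{\bar1}=0$. Applying $\rd1$, we see that $T_{i1}$ is harmonic in $x$, so $T_{i1}=0$. Then the component $(i,j,1)$ gives $T_{ij}\rd{\bar1}=0$, and $T=0$ in the same way.

The general case follows by mollification. For $|x|>R$ the function $F^0$ is harmonic, so it is the locally uniform limit of its mollifications. By the maximum principle these are $O(|x|^{-6})$ on $|x|\geq 2R$, uniformly in the mollification and locally uniformly in $y$.
\end{proof}

\subsection{Propagation of solutions}
The next proof uses Hartogs' lemma in the way that is customary for separately harmonic functions. A related result for Fueter regular functions and $C^2$ boundaries is due to Baracco--Fassina--Pinton \cite{BFP}.

Let $\D_1G=0$ on an open set $U\subset\OO^n$, let $\omega\subset\RR^m$ be open, and let $\D_0F=G$ on $U\cap\pi^{-1}\omega$. We say that $F$ \emph{extends to} $p\in U$ if there is a solution near $p$ which agrees with $F$ over $\omega$.

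\begin{prop}\label{propag}
Suppose that $\omega$ contains almost every point of a segment ending at $y_0$. Then the set of points of $U\cap\pi^{-1}(y_0)$ to which $F$ extends is open and closed in $U\cap\pi^{-1}(y_0)$.
\end{prop}
\begin{proof}
Openness is clear. There is an absolute constant $C_0\geq1$ such that the Taylor coefficients of order $k$, at the center, of a harmonic function on a ball of radius $r$ in $\OO$ are $O((C_0/r)^k)$.

Let $(x_0,y_0)\in U$ be a limit point of the set. Take $w$ from Corollary \ref{normal} near $\{|x-x_0|\le2r\}\times\{y_0\}$. Let $\widetilde F$ extend $F$ to a point $(c,y_0)$ with $|c-x_0|<r/2C_0$. Write
\begin{equation}\label{taylor}
\widetilde F-w=\sum_\gamma v_\gamma(y)(x-c)^\gamma .
\end{equation}
The $v_\gamma$ are holomorphic on a fixed complex neighborhood of $y_0$, on which the functions $\psi_k=k^{-1}\log\max_{|\gamma|=k}|v_\gamma|$ are uniformly bounded above. Let $\psi=(\limsup\psi_k)^*$.

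For $y\in\omega$ near $y_0$, the $v_\gamma(y)$ are the Taylor coefficients of $(F-w)(\cdot,y)$, which is harmonic on $|x-c|<r$. By Theorems A and B, $\psi\le\log(C_0/r)$ almost everywhere in $\omega$ near $y_0$. Polar coordinates and Theorem B give this bound at every such point of $\omega$. A second application of Theorem B gives it at $y_0$.

By upper semicontinuity and Theorem A, $|v_\gamma|\le C(2C_0/r)^{|\gamma|}$ on a complex neighborhood of $y_0$. So \eqref{taylor} converges to an analytic function $v$ for $|x-c|<r/2C_0$ and $y$ near $y_0$. By the identity theorem, $\D_0v=G-\D_0w$, and $v=F-w$ over $\omega$. Thus $v+w$ extends $F$ to $(x_0,y_0)$.
\end{proof}

\section{Rigidity of OPH functions vanishing at infinity}
Let $\E$ be the space of OPH functions $\Phi$ defined on some set $\{|x|>r(y)\}$, with $r$ continuous on all of $\RR^m$, such that $\Phi(x,y)\to0$ as $x\to\infty$. Two of them are identified if they agree on a smaller set of this form. If the octonionic hyperplane $\ell$ is a graph over $y$, let $\E_\ell\subset\E$ consist of the functions which extend to OPH functions on $\OO^n\setminus\ell$.

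The sum of the spaces $\E_\ell$ is direct. Indeed, finitely many distinct graphs have distinct points over a generic $y$. If their functions sum to zero, each is entire in $x$ for such $y$, and hence vanishes.

\subsection{Continuation in the parameters}
For $\zeta=\zeta'+\mathbf i\zeta''\in N$, the octonions $\zeta',\zeta''$ are orthogonal and have the same length. By \eqref{oct}, the map $J_\zeta:q\zeta'\mapsto q\zeta''$ is orthogonal and skew. So it is a complex structure on $\OO$. Its space of $(0,1)$-vectors is $W_\zeta=\{q\zeta:q\in\OO_\CC\}$. We let $J_\zeta$ act diagonally on $\RR^m=\OO^{n-1}$.

\begin{prop}\label{cont}
Let $B\subset\RR^m$ be a domain. Let $\phi$ be OPH on $\{|x|>R\}\times B$ and tend to zero as $x\to\infty$. Then there is a unique $\Phi\in\E$ which equals $\phi$ for $y\in B$ and large $|x|$.

Moreover, $\Psi(\zeta,y):=\Phi(\cdot,y)^\sharp(\zeta)$ is $J_\zeta$-holomorphic in $y\in\RR^m$. It extends holomorphically to $N\times\CC^m$, and $|\Psi(\zeta,y)|\le Ce^{r(y)|\zeta|}$ with $r$ continuous on $\CC^m$.
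\end{prop}
\begin{proof}
For $y\in B$ put $\Psi(\zeta,y)=\phi(\cdot,y)^\sharp(\zeta)=\sum p_k(\zeta,y)$. The coefficients of $p_k$ are real analytic in $y$. The matrix $G=\D_0(\chi(x)\phi)$ has compact support in $x$ and satisfies $\partial_{\bar j}G_{11}=G_{j1}\rd{\bar1}$. Integrating against $e^{\langle\zeta,x\rangle}$, we get for $j\geq2$
\[
\partial_{\bar j}\Psi=-\Big(\int e^{\langle\zeta,x\rangle}G_{j1}\,dx\Big)\zeta .
\]
By \eqref{oct}, $\langle\partial_{\bar j}\Psi,q\zeta\rangle=0$ for all $q$. These are the Cauchy--Riemann equations for $J_\zeta$. By homogeneity, each $p_k$ satisfies them.

We claim that $p_k$ is a polynomial of degree $\le k$ in each $x_j$, $j\geq2$. Let $P(\zeta,z)$ be the part of degree $l>k$ of its Taylor series in the increment $z$ of $x_j$, at any point of $B$. Then $P(\zeta,z+q\zeta)=P(\zeta,z)$ for null $\zeta$ and all $z,q\in\OO_\CC$. Let $\zeta,z\in N$. A linear hyperplane is not contained in the null cone, so there is an invertible $q$ such that $\eta=qz$ is orthogonal to $\zeta$. Then $\eta+t\zeta$ is null for all $t\in\CC$, and
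\[
P(\eta+t\zeta,z)=P\big(\eta+t\zeta,\,z-q^{-1}(\eta+t\zeta)\big)=t^lP(\eta+t\zeta,-q^{-1}\zeta).
\]
The left side has degree $\le k<l$ in $t$, so it vanishes. Its coefficient of $t^k$ is $P(\zeta,z)$. Thus $P(\zeta,\cdot)$ vanishes on $N$. It is harmonic, being $J_\zeta$-holomorphic, and so it is zero by Lemma \ref{PW}. This proves the claim.

Hence $p_k$ is a polynomial in $y$ of degree $\le(n-1)k$. On a closed ball in $B$ we have $|p_k(\zeta,y)|\le C(C|\zeta|)^k/k!$. By Bernstein's inequality, a polynomial of degree $d$ bounded by $1$ on this ball is bounded by $(C'(1+|y|))^d$ on $\CC^m$. This gives the extension of $\Psi$ and its bound.

By Lemma \ref{PW}, the series \eqref{multi} converges locally uniformly for $|x|>2r(y)$, $y\in\CC^m$. Its sum $\Phi$ is harmonic in $x$ and holomorphic in $y$, hence real analytic. For real $y$, the identity theorem shows that $\Phi$ is OPH and unique.
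\end{proof}

In particular, if $0\neq\Phi\in\E$, then $\{y:\Phi(\cdot,y)\equiv0\}$ lies in the zero set of a nonzero $J_\zeta$-holomorphic function, and is negligible.

\subsection{Functions with finitely many singularities on the fibres}
The next two results are in the spirit of the theorems of Hartogs, Oka--Nishino and Sadullaev--Chirka \cite{SC} on thin singularities in parallel sections. For holomorphic functions the singular set can be any complex hypersurface. Here it must be flat.

\begin{prop}\label{one}
Let $0\ne\Phi\in\E$ and let $\Sigma\subset\RR^m$ be non-negligible. Suppose that for each $y\in\Sigma$ the function $\Phi(\cdot,y)$ extends harmonically to the complement of a point $c(y)$. Then $\Phi\in\E_\ell$ for some $\ell$.
\end{prop}
\begin{proof}
Let $Z$ be the total space of the holomorphic vector bundle over $N$ with fibres $\CC^m/W_\zeta^{n-1}$. We identify $Z$ with $N\times\RR^m$. The fibres then carry the structures $J_\zeta$, the sections $N\times\{y\}$ are holomorphic, and $\CC^*$ acts holomorphically by $(\zeta,y)\mapsto(\lambda\zeta,y)$. By Proposition \ref{cont}, $\Psi$ is a nonzero holomorphic function on $Z$.

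Almost every fibre of a pluripolar set in $Z$ is pluripolar, hence negligible. In particular $N\times\Sigma$ is not pluripolar. For $t\geq1$ consider the plurisubharmonic functions
\[
u_t(\zeta,y)=t^{-1}\log|\Psi(t\zeta,y)|\le r(y)|\zeta|+C/t .
\]

\emph{Step 1: limits of $u_t$ are pluriharmonic.} The function $\lambda\mapsto\Psi(\lambda\zeta,y)$ is entire, so the circle means of its log modulus increase. Take a volume form and a compact set $L\subset Z$ which are invariant under $|\lambda|=1$. Then $\int_Lu_t\ge t^{-1}\int_Lu_1\to0$. By Theorem A, every sequence $t\to\infty$ has a subsequence along which $u_t$ converges in $L^1_{\rm loc}$ to a plurisubharmonic $u$, and $\int_Lu\ge0$ for all such $L$.

Expand $\Psi(\zeta,y)\Psi(-\zeta,y)=\sum g_k(\zeta,y)/k!$ in terms homogeneous in $\zeta$. The functions $k^{-1}\log|g_k|$ are locally uniformly bounded above. By \eqref{point}, they tend to $-\infty$ on $N\times\Sigma$. By Theorem A they therefore tend to $-\infty$ locally uniformly on $Z$. It follows that $u(\zeta,y)+u(-\zeta,y)\le0$. Since $\int_Lu\geq0$, equality holds almost everywhere. So $u$ is pluriharmonic.

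\emph{Step 2: the form of $u$.} We now have $|u|\le r(y)|\zeta|$. Thus $\lambda\mapsto u(\lambda\zeta,y)$ is harmonic on $\CC^*$ and $O(|\lambda|)$, so it is real linear. Its derivative $2\partial/\partial\lambda$ at $\lambda=1$ is holomorphic on $Z$ and homogeneous of degree one in $\zeta$. Such a function on the quadric cone $N$ is linear. Hence
\[
u=\Re\langle\zeta,\kappa(y)\rangle,
\]
where $\kappa:\RR^m\to\OO_\CC$ is smooth and $\langle\zeta,\kappa\rangle$ is $J_\zeta$-holomorphic for every $\zeta\in N$.

Let $T$ be the differential of $\kappa$ in $x_j$ at some point, extended complex linearly. The quadratic form $z\mapsto\langle z,T(qz)\rangle$ vanishes on $N$ and depends linearly on $q$. So there is $a_j\in\OO_\CC$ with
\[
\langle z,T(qz)\rangle=\langle\bar a_j,q\rangle\langle z,z\rangle=\langle z,a_j(qz)\rangle .
\]
For real $z\neq0$ the product $qz$ is arbitrary. Hence $T$ is left multiplication by $a_j=a_j(y)$.

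Let $\partial_v$ denote differentiation in $x_i$ in the direction $v$, and $\partial'_w$ differentiation in $x_j$ in the direction $w$; we allow $i=j$. Symmetry of second derivatives gives $(\partial_va_j)w=(\partial_w'a_i)v$. Taking $v=1$ or $w=1$, we find an element $d$ with $\partial_va_j=dv$ and $\partial'_wa_i=dw$. So $(dv)w=(dw)v$. But $(de_1)e_2=-(de_2)e_1$ by \eqref{oct}, and hence $d=0$. Thus
\begin{equation}\label{kappa}
\kappa(y)=\sum_{j\ge2}a_jx_j+b\qquad\text{with constants }a_j,b\in\OO_\CC .
\end{equation}

\emph{Step 3: $\kappa$ is real and unique.} Along the subsequence, $\limsup u_t=u$ off a pluripolar set. Choose a countable dense set of $\zeta\in N$ over which its fibres are negligible. For $y\in\Sigma$ outside a negligible set, \eqref{point} gives $\Re\langle\zeta,\kappa(y)-c(y)\rangle\le0$ for these $\zeta$, and hence for all $\zeta\in N$. So $\kappa(y)=c(y)$.

A nonzero map of the form \eqref{kappa} with coefficients in $\OO$ vanishes only on a set of codimension at least $8$. Applied to the $\mathbf i$-component of $\kappa$, this shows that $a_j,b\in\OO$. Applied to a difference, it shows that $\kappa$ does not depend on the subsequence.

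Consequently $u_t\to\Re\langle\zeta,\kappa\rangle$ as $t\to\infty$. Put $\widetilde\Psi=e^{-\langle\zeta,\kappa(y)\rangle}\Psi=\sum\tilde p_k$. This is the transform of $\Phi(x+\kappa(y),y)$. By Theorem A, for every $\epsilon>0$
\begin{equation}\label{infra}
|\widetilde\Psi(\zeta,y)|\le C_\epsilon e^{\epsilon|\zeta|},\qquad |\tilde p_k(\zeta,y)|\le C_\epsilon(\epsilon|\zeta|)^k/k!,
\end{equation}
locally uniformly in $y\in\CC^m$. By Lemma \ref{PW}, $\Phi$ extends analytically, hence as an OPH function, to the complement of $\ell=\{x=\kappa(y)\}$.

\emph{Step 4: $\ell$ is an octonionic hyperplane.} The normals of $\ell$ are $\xi=(\eta,-\theta(\eta))$, where $\theta(\eta)=(\bar a_2\eta,\dots,\bar a_n\eta)$. We must show that each $\xi_i\bar\xi_j$ is a constant multiple of $|\eta|^2$. If $i$ or $j$ is $1$, this follows from \eqref{oct}.

Let $i,j\geq2$, and let $Q$ be a real component of $\xi_i\bar\xi_j$, regarded as a quadratic form on $\RR^m$. Then $Q(\partial_y)\Phi=0$, so $Q(\theta(\zeta)+\partial_y)\widetilde\Psi=0$. Fix $\zeta$ with $Q(\theta(\zeta))\neq0$, if there is one. Separating homogeneous terms gives
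\[
\tilde p_k=L_1\tilde p_{k+1}+L_2\tilde p_{k+2},
\]
where $L_1,L_2$ are homogeneous constant coefficient operators in $y$ of orders $1$ and $2$. Iterate this $s$ times, and use \eqref{infra} and Cauchy's inequality. For small $\epsilon$ we get
\[
|\tilde p_k(\zeta,y)|\le C^s\max_{s\le|\gamma|\le2s}|\partial_y^\gamma\tilde p_{k+|\gamma|}(\zeta,y)|\le C_\epsilon(C\epsilon|\zeta|)^s\longrightarrow0 .
\]
So $\Psi$ vanishes over the open set $\{Q\circ\theta\ne0\}\subset N$, which must therefore be empty. Hence $Q(\theta(\eta))$ is a multiple of $\langle\eta,\eta\rangle$.
\end{proof}

\begin{prop}\label{finite}
Let $\Phi\in\E$, $K\subset\OO^n$, and let $\Sigma\subset\RR^m$ be non-negligible. Suppose that for each $y\in\Sigma$ the set $K_y$ is finite, and that some OPH function near $(\OO\setminus K_y)\times\{y\}$ has the same germ as $\Phi$ at $(x,y)$ for large $|x|$. Then $\Phi$ is a finite sum of functions $\Phi^\ell\in\E_\ell$. For $y\in\Sigma$ outside a negligible set, $\Phi^\ell\neq0$ implies $y\in\pi(K\cap\ell)$.
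\end{prop}
\begin{proof}
There are only countably many finite systems of balls with rational centers and radii. So there are open balls $D_1,\dots,D_s\subset\OO$ with disjoint closures, and a non-negligible $\Sigma'\subset\Sigma$, such that $K_y$ consists of one point in each $D_i$ for all $y\in\Sigma'$. Choose $y_0\in\Sigma'$ such that $\Sigma'$ is non-negligible in every neighborhood of $y_0$. By compactness, $\Phi$ extends to an OPH function on $(\OO\setminus\bigcup\overline{D_i'})\times B$, for some balls $D_i'\Subset D_i$ and a ball $B\ni y_0$.

Green's formula in $x$ gives $\Phi=\sum\Phi_i$, where $\Phi_i$ is smooth on $(\OO\setminus\overline{D'_i})\times B$, is harmonic in $x$, and tends to zero at infinity with all its derivatives. Such a decomposition is unique by Liouville's theorem. Applying this uniqueness to $0=\sum\D_0\Phi_i$, we see that each $\Phi_i$ is OPH. By Proposition \ref{cont}, it defines an element of $\E$.

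For $y\in\Sigma'\cap B$, the formula $\Phi_i=\Phi-\sum_{j\ne i}\Phi_j$ continues $\Phi_i(\cdot,y)$ to $D_i\setminus K_y$. So Proposition \ref{one} applies to each nonzero $\Phi_i$, and the first claim follows.

Outside a negligible set of $y$, the hyperplanes with $\Phi^\ell\ne0$ have distinct points over $y$, and $\Phi^\ell(\cdot,y)\not\equiv0$ for each of them. Each of these points is then a true singularity of $\Phi(\cdot,y)$. For $y\in\Sigma$ it must lie in $K_y$.
\end{proof}

\section{The boundary operator}
In this section $M=\partial\Omega$ is smooth. Put $\varepsilon_k=\langle E_k\nu,\nu\rangle$. By \eqref{pair} and \eqref{oct},
\begin{equation}\label{quartic}
\sum_k\langle E_k\xi,\xi\rangle^2=|\xi\xi^*|^2=|\xi|^4 .
\end{equation}
Also $\sum\varepsilon_kE_k=\nu\nu^*$ and $(\nu\nu^*)\nu=\nu$. Therefore
\begin{equation}\label{eps}
\sum\varepsilon_kA_k=-\Pi,\qquad \Pi\nu=0,\qquad\sum\varepsilon_kX_k=0 .
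\end{equation}

\begin{prop}\label{tang}
Let $u,v$ be smooth on an open set $M'\subset M$. There is a smooth $f$ near $M'$ with $f=u$, $\partial_\nu f=v$ and $\D_0f=0$ on $M'$ if and only if \eqref{ode} holds for all $k$. In this case $hv=-\Delta_bu$.
\end{prop}
\begin{proof}
Let $f$ have Cauchy data $(u,v)$. For tangent vectors $X,Y$ we have $\nabla^2f(X,Y)=\nabla_M^2u(X,Y)+v\langle SX,Y\rangle$ and $\nabla^2f(X,\nu)=Xv-(SX)u$. Since $\langle A_k\nu,\nu\rangle=0$, formula \eqref{pair} gives
\begin{equation}\label{bd}
\langle A_k,\D_0f\rangle=2\big(X_kv+\alpha_kv-\beta_k(u)\big),\qquad
\langle\Pi,\D_0f\rangle=\Delta_bu+hv .
\end{equation}
The $A_k$ span the orthogonal complement of $\nu\nu^*$. So \eqref{ode} says that $\D_0f=\mu\,\nu\nu^*$ on $M'$ for a smooth function $\mu$. For $n=2$ this is the tangential OPH condition of \cite[\S4]{SW}. As there, we replace $f$ by $f-\frac12\mu\rho^2$, where $\rho$ is the signed distance to $M$, to get $\D_0f=0$ on $M'$.
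\end{proof}

\begin{lem}\label{squares}
We have $\Pi=2\sum X_k\otimes X_k$ and $\Delta_b=2\sum X_k^2+\sum\Tr(E_kS)X_k$.
\end{lem}
\begin{proof}
Polarizing \eqref{quartic}, we find for $z$ tangent to $M$ and any vector $b$
\[
\sum_k\big(\langle E_k\nu,b\rangle\langle E_kz,z\rangle+2\langle X_k,z\rangle\langle E_kz,b\rangle\big)=\langle\nu,b\rangle|z|^2 .
\]
The choice $b=\nu$ gives the first formula. Now take $b$ tangent, and sum over an orthonormal eigenbasis $z$ of $S$, weighted by the eigenvalues. This gives
\[
\sum\Tr(E_kS)\langle X_k,b\rangle+2\sum\langle E_kSX_k,b\rangle=0.
\]
The covariant derivative $\nabla^M_{X_k}X_k$ is the tangential part of $E_kSX_k-\varepsilon_kSX_k$. By \eqref{eps}, we obtain $2\sum\nabla^M_{X_k}X_k=-\sum\Tr(E_kS)X_k$. Substitute this in $\Delta_b=2\sum(X_k^2-\nabla^M_{X_k}X_k)$.
\end{proof}

The next argument is modelled on the maximum principle proof that a compact connected hypersurface in $\CC^n$ is a single CR orbit (J\"oricke \cite{Jo}).

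\begin{prop}\label{orbit}
Every nonempty compact set $T\subset M$ which is invariant under the flows of all $X_k$ contains a point where $h\ne0$.
\end{prop}
\begin{proof}
Let $\varphi=|\mathbf x|^2$ attain its maximum over $T$ at $p$. By invariance, $X_k\varphi=0$ and $X_k^2\varphi\le0$ at $p$. So $\Delta_b\varphi(p)\le0$ by Lemma \ref{squares}. But \eqref{bd} gives $\Delta_b\varphi+h\,\partial_\nu\varphi=2\Tr\Pi=16(n-1)>0$.
\end{proof}

\section{Non-homogeneous equations and extension theorems}
\subsection{Solutions of the non-homogeneous equation}
\begin{proof}[Proof of Theorem \ref{solve}]
The set $U=\OO^n\setminus\widehat K$ is connected by Lemma \ref{hull} and Theorem C. This gives uniqueness. Let $K$ and the support of $G$ lie in $|\mathbf x|<R$.

The open set $\omega=\RR^m\setminus\pi(K)$ has full Lebesgue measure. Denote its components by $\omega_s$. Proposition \ref{newton} gives a solution $F^0$ over $\omega$. By Proposition \ref{cont}, there are $\Phi_s\in\E$ with $F^0=\Phi_s$ for $y\in\omega_s$ and large $|x|$. For the unbounded component, $\Phi_s=0$.

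\emph{Step 1: the jumps.} Let $\Sigma_{st}$ be the set of $y$ such that $K_y$ is finite and $y$ is an endpoint both of an open segment in $\omega_s$ and of one in $\omega_t$. Let $y\in\Sigma_{st}$.

The restriction of $F^0$ to $\pi^{-1}\omega_s$ extends to $(x,y)$ for large $|x|$, by means of $\Phi_s$. Since $\OO\setminus K_y$ is connected, Proposition \ref{propag}, applied on $\OO^n\setminus K$, shows that it extends to every point of $(\OO\setminus K_y)\times\{y\}$. Take the local extensions on products of balls, with second factors centered at $y$. Each nonempty overlap is convex and meets $\pi^{-1}\omega_s$, so the extensions agree on it and glue together. The same holds for $t$.

The difference of the two glued solutions is OPH, and continues $\Phi_s-\Phi_t$ as required in Proposition \ref{finite}. There are countably many pairs $(s,t)$. Hence there is a negligible set $\mathcal N$, containing all negligible $\Sigma_{st}$, such that
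\begin{equation}\label{jump}
\Phi_s-\Phi_t\in\bigoplus_{\ell:\ y\in\pi(K\cap\ell)}\E_\ell\qquad\text{whenever }y\in\Sigma_{st}\setminus\mathcal N .
\end{equation}

\emph{Step 2: the singularities lie in $\widehat K$.} Call a real line parallel to a coordinate axis of $\RR^m$ \emph{good} if it misses $\mathcal N$ and only finitely many points of $K$ lie over it. By Theorem C, almost every line in each coordinate direction is good. A good line starts in the unbounded component of $\omega$, and passes from one component to the next at finitely many points, at which \eqref{jump} applies. Every $\omega_s$ meets a good line. Therefore $\Phi_s=\sum_\ell\Phi_s^\ell$ is a finite sum with $\Phi_s^\ell\in\E_\ell$.

Fix $\ell$. Let $V$ be the unbounded component of $\RR^m\setminus\pi(K\cap\ell)$, and let $g$ be the characteristic function of the union of those $\omega_s$ with $\Phi_s^\ell\ne0$. By \eqref{jump}, on each segment of a good line contained in $V$, the function $g$ is constant apart from finitely many points. So its distributional gradient vanishes in $V$. Since $g=0$ near infinity, no $\omega_s$ with $\Phi^\ell_s\ne0$ meets $V$. As $\pi|_\ell$ is an affine bijection, this means that
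\[
\Phi_s^\ell\ne0\quad\Longrightarrow\quad\ell\cap\pi^{-1}\omega_s\subset\widehat K .
\]
Define $F_1=F^0-\sum_\ell\Phi^\ell_s$ over $\omega_s$. Then $\D_0F_1=G$ on $U\cap\pi^{-1}\omega$, and $F_1=0$ where $|x|>R$ or $|y|>R$.

\emph{Step 3: extension to $U$.} Since $\pi^{-1}\omega$ is dense, all local extensions of $F_1$ are compatible. Let $B_1$ be the relatively closed set of points of $U$ to which $F_1$ does not extend. Since $\omega$ has full measure, Proposition \ref{propag} applies at every $y_0$. Thus $B_1$ is open and closed in each fibre $U\cap\pi^{-1}(y_0)$, and it misses the unbounded component of the fibre.

By Theorem C and Lemmas \ref{hyp} and \ref{hull}, the set $\widehat K_y$ is countable for $y$ outside a negligible set. For such $y$ the fibre is connected. So $B_1$ lies over a negligible set, and $\Lambda^{8n-1}(B_1)=0$.

Repeat the construction with $x_j$ in the role of $x$. We get solutions $F_j$ of bounded support on $U\setminus B_j$, for $j=1,\dots,n$. By Theorem C the open set $U\setminus\bigcup B_j$ is connected, so all $F_j$ coincide there. This set is dense, and the difference of two solutions is harmonic. Hence a local extension of one $F_j$ extends all of them, and $B_1=\dots=B_n$.

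This common set is open and closed in the fibres in each of the $n$ directions $x_j$. If it contained a point, it would contain a product of $n$ balls. Being a null set, it is empty.
\end{proof}

\subsection{Hartogs--Bochner extension}
\begin{proof}[Proof of Theorem \ref{HB}]
After multiplication by a cutoff we may assume $f\in C^3(\OO^n\setminus K)$. Let $G=\D_0f$ on $\Omega$ and $G=0$ elsewhere. Since $\D_0f$ is $C^1$ and vanishes on $\partial\Omega\setminus K$, the matrix $G$ is locally Lipschitz on $\OO^n\setminus K$. The derivatives of a Lipschitz function vanish almost everywhere on its zero set. Together with $\D_1\D_0=0$, this gives $\D_1G=0$.

By Theorem \ref{solve}, $G=\D_0H$ on $\OO^n\setminus\widehat K$, where $H$ has bounded support. Since $\Delta H$ is locally Lipschitz, $H$ is $C^2$. It is harmonic on $\OO^n\setminus(\overline\Omega\cup\widehat K)$, which is connected by Theorem C. So $H=0$ there. Every point of $\partial\Omega$ is a limit of exterior points, and hence $H$ vanishes to second order on $\partial\Omega\setminus\widehat K$. Thus $F=f-H$ has the required properties. Smoothness up to the boundary is local regularity for the Dirichlet problem.

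The difference of two extensions, continued by zero outside $\Omega$, is $C^2$ and harmonic on the connected set $\OO^n\setminus\widehat K$. So it vanishes.
\end{proof}

\begin{proof}[Proof of Corollary \ref{sharp}]
In (1) we have $\widehat K=K$.

In (2), a hyperplane missing $\Omega$ meets $\partial\Omega$ in at most one point. If $\ell$ meets $\Omega$, no proper closed subset of $\ell\cap\partial\Omega$ disconnects $\ell$. So $\widehat K\setminus K=\bigcup(\ell_i\cap\Omega)$, where $\ell_1,\ell_2,\dots$ are the hyperplanes meeting $\Omega$ with $\ell_i\cap\partial\Omega\subset K$.

This family is locally finite near each $p\in\overline\Omega\setminus K$. Otherwise, along a subsequence, there are $p_i\in\ell_i$ and $q_i\in\ell_i\cap K$ with $p_i\to p$ and $q_i\to q\in K$. By strict convexity the midpoints converge to a point of $\Omega$, contrary to Lemma \ref{hull}.

So the closure $Y$ of $\bigcup\ell_i$ satisfies $Y\cap\overline\Omega\subset\widehat K$. By Lemma \ref{hyp}, $f=\sum2^{-i}\dist(\cdot,\ell_i)^{-6}$ is OPH off $Y$. It is its own extension, and it tends to $+\infty$ at each point of each $\ell_i$.
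\end{proof}

\begin{rem}\rm
Some restriction on the size of $K$ is necessary. Let $\Omega$ be the unit ball, $z_j=x_j^0+\mathbf ix_j^1$, and $K=\partial\Omega\cap\{z_1=z_2^2\}$, a set of dimension $8n-3$. The function $\Re\,(z_1-z_2^2)^{-1}$ is OPH near $\partial\Omega\setminus K$ and does not extend to $\Omega$. Yet $\widehat K=K$. Indeed, if $z_1-z_2^2$ vanishes on a sphere $\ell\cap\partial\Omega$, then it vanishes on $\ell$, because its quadratic part has rank at most one. Then $z_1$ and $z_2$ are constant on $\ell$, which is impossible for an octonionic hyperplane. We do not know the largest dimension of $K$ for which the conclusion of Theorem \ref{HB} holds with the same hull.
\end{rem}

\subsection{Poincar\'e's problem}
\begin{proof}[Proof of Theorem \ref{poin}]
An OPH function with smooth trace is smooth up to the boundary, since it is harmonic. By Proposition \ref{tang} and Theorem \ref{HB}, $u$ is an OPH trace if and only if the system \eqref{ode} has a solution in $C^\infty(M)$. Such a solution equals $-\Delta_bu/h$ where $h\ne0$. This gives necessity in (1). Substituting $\Delta_bu=-hv$ gives necessity in (2).

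(1) Let $q\in M$. The closure of the set of points joined to $q$ by horizontal paths is compact and invariant. By Proposition \ref{orbit}, there is a horizontal path $\gamma$ to $q$ from a point $p$ with $h(p)\neq0$. Put $v(q)=\tau_\gamma^u(v(p))$. The hypothesis, applied to one such path followed by the reverse of another, shows that this is well defined.

The composition of flows that defines $\gamma$ is a diffeomorphism of $M$ taking $p$ to $q$. Using the same fields and times for starting points near $p$, we see that $v$ is smooth near $q$. By construction $v$ satisfies \eqref{ode} along every integral curve of every $X_k$.

(2) Finite type implies that $M_0=\{h\ne0\}$ is dense. By \eqref{third}, $v$ solves \eqref{ode} on $M_0$. Let $\mathcal I$ be the set of $g\in C^\infty(M)$ such that $gv$ extends smoothly to $M$. It contains $h$. It is stable under each $X_k$, because on $M_0$
\[
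(X_kg)v=X_k(gv)+\alpha_k\,gv-g\beta_k(u).
\]
Hence the elements of $\mathcal I$ have no common zero. So $v$ extends smoothly to $M$, and it solves \eqref{ode} by continuity.

Now let $M$ be real analytic, and let $T$ be the common zero set of all $X_{k_1}\cdots X_{k_s}h$. Along an integral curve of $X_k$ through a point of $T$, each of these functions is analytic and vanishes to infinite order. So $T$ is compact and invariant, and $h=0$ on $T$. By Proposition \ref{orbit}, $T$ is empty.

(3) Choose $\Omega$ diffeomorphic to a ball so that $M$ contains the flat annulus $\{x_1^0=0,\ 1\le|\mathbf x|\le2\}$, and so that each of the two components $M_1,M_2$ of its complement has a point where $S$ is positive definite on $TM$. At these points $h>0$ by Lemma \ref{squares}. Put $u=x_1^0$ on $M_1$ and $u=0$ elsewhere. Near each point, $u$ is the restriction of $x_1^0$ or of $0$.

Suppose that $u$ is the trace of an OPH function $F$. The relation $h\,\partial_\nu F=-\Delta_bu$ shows that $F$ has the Cauchy data of $x_1^0$ on an open part of $M_1$, and zero Cauchy data on an open part of $M_2$. Uniqueness in the Cauchy problem for $\Delta$ gives both $F=x_1^0$ and $F=0$, a contradiction.
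\end{proof}

\begin{rem}\rm
The elimination in (2) is local. So if $M$ is of finite type, $K$ is as in Theorem \ref{HB}, and $u\in C^\infty(M\setminus K)$ satisfies \eqref{third}, then $u$ is the boundary value on $M\setminus\widehat K$ of an OPH function on $\Omega\setminus\widehat K$.
\end{rem}

\end{document}
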